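\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{keylemma}{Key-lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tp}{T_{\rm poly}^{\bullet}}
\newcommand{\Dp}{\mathcal{D}_{\rm poly}^{\bullet}}
\newcommand{\dH}{d_{\rm Hoch}}
\newcommand{\Conf}{{\rm Conf}^+_{n,m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title{Cyclicity of the formality morphism\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Felder and Shoikhet \cite{FS}: for a
constant volume form on $\R^d$, Kontsevich's formality morphism with the
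harmonic angle function sends divergence-free polyvector fields to cyclic
cochains. After integration over $\R^d$, the sum over graphs is a differential
form of degree $N-2$ on an $N$-dimensional configuration space. It is
annihilated by three independent vector fields, so it is zero. Cyclicity is then
read off from the $L_\infty$-equation. No configuration space integral has to be
transformed or compared with another one.
\end{abstract}

\section{Cyclic cochains and the formality morphism}\label{sec1}

Let $A=C^\infty(\R^d)$. We write $\Tp$ for the graded Lie algebra of polyvector
fields on $\R^d$ with the Schouten--Nijenhuis bracket. We write $\Dp$ for the
$dg$ Lie algebra of polydifferential operators $\psi:A^{\otimes m}\to A$,
$m\ge0$, with the Gerstenhaber bracket and the Hochschild differential. Up to an
overall sign depending on $m$, the differential is
\begin{equation}\label{hoch}
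\begin{split}
(\dH\psi)(f_1,\dots,f_{m+1})={}&f_1\,\psi(f_2,\dots,f_{m+1})
+\sum_{j=1}^m(-1)^j\psi(\dots,f_jf_{j+1},\dots)\\
&+(-1)^{m+1}\psi(f_1,\dots,f_m)\,f_{m+1}.
\end{split}
\end{equation}

Kontsevich \cite[Section 6]{K} constructed an $L_\infty$-morphism
$\U:\Tp\to\Dp$ from the harmonic angle function
\[
\varphi(z,w)=\frac1{2i}\log\frac{(z-w)(z-\bar w)}{(\bar z-w)(\bar z-\bar w)}
=\im\log\big((z-w)(z-\bar w)\big).
\]
To say that $\U$ is an $L_\infty$-morphism means that its Taylor components
satisfy
\begin{equation}\label{linf}
\begin{split}
\dH\,\U_n(\gamma_1,\dots,\gamma_n)={}&\sum_{i<j}\pm\,
\U_{n-1}([\gamma_i,\gamma_j],\gamma_1,\dots,\widehat{\gamma_i},\dots,
\widehat{\gamma_j},\dots,\gamma_n)\\
&+\sum_{\{J,K\}}\pm\,\big[\U_{|J|}(\gamma_J),\,\U_{|K|}(\gamma_K)\big].
\end{split}
\end{equation}
The last sum is over the partitions of $\{1,\dots,n\}$ into two nonempty
subsets. The signs in \eqref{linf} will not matter.

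Fix a constant volume form $\Omega$ on $\R^d$. A $k$-vector field $\gamma$, with
skew-symmetric components $\gamma^{a_1\dots a_k}$, has $\dv\gamma=0$ exactly
when $\sum_a\partial_a\gamma^{a\,a_2\dots a_k}=0$. For $k=0$ there is no
condition. Such fields form a Lie subalgebra $[\Tp]_{\rm div}$: by Koszul's
formula \cite{Ko}, the bracket of two of them is $\pm\dv(\gamma\wedge\gamma')$,
and $\dv^2=0$.

\begin{definition}[cyclic cochain]
A cochain $\psi$ with $m$ arguments is \emph{cyclic} if
\begin{equation}\label{cyc}
\int_{\R^d}\psi(f_1,\dots,f_m)\,f_{m+1}\,\Omega
=(-1)^m\int_{\R^d}\psi(f_2,\dots,f_{m+1})\,f_1\,\Omega
\end{equation}
for all compactly supported $f_1,\dots,f_{m+1}$.
\end{definition}

The cyclic cochains form the $dg$ Lie algebra $[\Dp]_{\rm cycl}$ of \cite{Sh}.
Our aim is a new proof of the main theorem of \cite{FS}.

\begin{theorem}[Felder--Shoikhet]
For a constant volume form $\Omega$ on $\R^d$, the morphism $\U$ built from
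$\varphi$ restricts to an $L_\infty$-morphism
$[\Tp]_{\rm div}\to[\Dp]_{\rm cycl}$.
\end{theorem}

Thus the claim is that $\U_n(\gamma_1,\dots,\gamma_n)$ satisfies \eqref{cyc}
whenever all the $\gamma_i$ are divergence-free.

\begin{corollary}
Let $\pi$ be a Poisson bivector field on $\R^d$ with $\dv\pi=0$, and let $*$ be
its Kontsevich star-product. For compactly supported $f,g,h$,
\[
\int_{\R^d}(f*g)\,\Omega=\int_{\R^d}fg\,\Omega,\qquad
\int_{\R^d}(f*g)\,h\,\Omega=\int_{\R^d}(g*h)\,f\,\Omega .
\]
\end{corollary}

The earlier proofs compare the two sides of \eqref{cyc} as sums of configuration
space integrals. Felder and Shoikhet rewrite $\U$ on the disk, introduce a
family of weights with one parameter for each boundary point, and show that the
integrated sum depends only on the sum of the parameters. Willwacher and Calaque
\cite[Section 5]{WC} prove a more general statement on the way to the cyclic
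formality conjecture. They rotate the labels of the boundary points, compute the
effect on the orientation and on the angle forms, and expand the result in
graphs with marked edges. The corresponding relations between weights are listed
in \cite[Appendix E]{FW}. In \cite{FS} the first identity of the Corollary,
which is the closedness property of \cite{CFS}, comes last, by setting $h=1$.

We go in the opposite direction. We first prove the analogue of closedness for
all components of $\U$. This is a vanishing statement, and it holds pointwise on
Kontsevich's own configuration space, for reasons of degree. Cyclicity then
follows from \eqref{linf}. The auxiliary spaces and weights, the change of
variables with its orientation sign, and the expansion of products of modified
angle forms all disappear. From \cite{K} we need only the definition of $\U$ and
equation \eqref{linf}, both of which the statement of the Theorem presupposes.

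\begin{remark}
The two computations in Section~\ref{ssec2.2} have their source in \cite{FS},
although we prove them here. Our Key-lemma is an infinitesimal form of their
observation that moving the point at infinity changes $\varphi(z,w)$ by a term
independent of $w$. The integration by parts is the one used in \cite{FS} and
\cite{WC}. Vanishing for reasons of degree is a familiar device for single
graphs \cite{K}. It is also well known that a closed star-product is cyclic, by
associativity (see for instance \cite[Section 4.3]{C}), and Section~\ref{ssec2.3}
extends this argument to cochains. What we have not found in the literature is
the pointwise vanishing of the sum over graphs, and the derivation of the
Theorem from it.
\end{remark}

Section~\ref{sec2} contains the proof of the Theorem. The Corollary and some
complements are in Section~\ref{sec3}.

\section{Geometry of the integrand}\label{sec2}

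\subsection{}\label{ssec2.1}
We recall the formula for $\U_n$ from \cite[Sections 6.1--6.4]{K}. Let $n\ge1$
and let $\gamma_i$ be a $k_i$-vector field for $i=1,\dots,n$. The cochain
$\U_n(\gamma_1,\dots,\gamma_n)$ has $m$ arguments $f_1,\dots,f_m$, where
\[
k_1+\dots+k_n=2n+m-2 ,
\]
and it is zero if this gives $m<0$.

All the graphs that contribute have the same vertices and the same edges:
\[
V=\{1,\dots,n+m\},\qquad E=\{(i,r)\mid 1\le i\le n,\ 1\le r\le k_i\}.
\]
We order $E$ lexicographically. The edge $e=(i,r)$ starts at $s(e)=i$. A
\emph{graph} is then a choice of endpoints, that is, a map $t:E\to V$ with
$t(e)\ne s(e)$ for all $e$. For any map $t:E\to V$, graph or not, put
\[
B_t=\sum_{I:E\to\{1,\dots,d\}}\ \prod_{v\in V}
\Big(\prod_{e:\,t(e)=v}\partial_{I(e)}\Big)F_v^I ,
\]
where $F_i^I=\gamma_i^{I(i,1)\dots I(i,k_i)}$ for $1\le i\le n$ and
$F^I_{n+j}=f_j$ for $1\le j\le m$.

Let $\Conf$ be the space of configurations of distinct points $z_1,\dots,z_n$ in
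the upper half-plane and real points $z_{n+1}<\dots<z_{n+m}$. It is an open
subset of $\C^n\times\R^m$. A graph $t$ defines on it the form
\[
\omega_t=\bigwedge_{e\in E}d\varphi(z_{s(e)},z_{t(e)})
\]
of degree $2n+m-2$. This form descends to the quotient $C^+_{n,m}$ of $\Conf$ by
the maps $z\mapsto az+b$ ($a>0$, $b\in\R$), and is integrable there.
Kontsevich's formula is
\begin{equation}\label{formula}
\U_n(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)
=c\sum_{\text{graphs }t}\Big(\int_{C^+_{n,m}}\omega_t\Big)\,B_t .
\end{equation}
The constant $c$ depends only on $k_1,\dots,k_n$ (for its sign see \cite{AMM}).
Graphs with a double edge are excluded in \cite{K}. Allowing them changes
nothing, since they have $\omega_t=0$.

\begin{definition}[traceless cochain]
A cochain $\psi$ with $m\ge1$ arguments is \emph{traceless} if
$\int_{\R^d}\psi(f_1,\dots,f_m)\,\Omega=0$ whenever at least one $f_j$ has
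compact support. Every cochain with no arguments is counted as traceless.
\end{definition}

\subsection{}\label{ssec2.2}

\begin{theorem}
Let $\gamma_1,\dots,\gamma_n$ be divergence-free, let $m\ge1$, and let at least
one $f_j$ have compact support. Put $b_t=\int_{\R^d}B_t\,\Omega$. Then the form
\[
\omega=\sum_{\text{\rm graphs }t}b_t\,\omega_t
\]
vanishes identically on $\Conf$.
\end{theorem}

By \eqref{formula}, the integral of
$\U_n(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)\,\Omega$ over $\R^d$ equals
$c\int_{C^+_{n,m}}\omega$. So the theorem implies that \emph{all values of $\U$
on divergence-free fields are traceless}.

For a real polynomial $P(z)=p_0+p_1z+p_2z^2$, let $\xi_P$ be the vector field on
$\Conf$ that moves every point $z_v$ with velocity $P(z_v)$.

\begin{keylemma}
For $1\le i\le n$ and $v\ne i$, the contraction of $\xi_P$ with
$d\varphi(z_i,z_v)$ is $2p_2\im z_i$. In particular it does not depend on $v$.
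\end{keylemma}

\begin{proof}
Write $z=z_i$ and $w=z_v$. Since $P$ is real, $\bar w$ moves with velocity
$P(\bar w)$. The derivative of $\log\big((z-w)(z-\bar w)\big)$ along $\xi_P$ is
therefore
\[
\frac{P(z)-P(w)}{z-w}+\frac{P(z)-P(\bar w)}{z-\bar w}
=2p_1+p_2(2z+w+\bar w).
\]
Its imaginary part is $2p_2\im z$.
\end{proof}

\begin{lemma}
Fix an edge $e$ and the values of $t$ on $E\setminus\{e\}$. Let $t_v$ be the
extension with $t_v(e)=v$. Then $\sum_{v\ne s(e)}b_{t_v}=0$.
\end{lemma}

\begin{proof}
For $a=1,\dots,d$ consider the compactly supported function
\[
X^a=\sum_{I:\,I(e)=a}\ \prod_{v\in V}
\Big(\prod_{e'\ne e:\ t(e')=v}\partial_{I(e')}\Big)F_v^I .
\]
The Leibniz rule gives $\sum_a\partial_aX^a=\sum_{v\in V}B_{t_v}$. The left side
has integral zero, because $\Omega$ is constant. On the right side the term with
$v=s(e)$ is zero: the index $a=I(e)$ occurs in it only through derivatives of
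$\sum_a\partial_a\gamma_{s(e)}^{\dots a\dots}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ssec2.2}]
Let $|e|$ be the number of edges preceding $e$. By the Key-lemma,
\[
\iota_{\xi_P}\,\omega=2p_2\sum_{e\in E}(-1)^{|e|}\im z_{s(e)}
\sum_{\text{graphs }t}b_t\bigwedge_{e'\ne e}d\varphi(z_{s(e')},z_{t(e')}).
\]
In the inner sum the wedge product does not involve $t(e)$. Summing first over
$t(e)$ and applying the Lemma, we get $\iota_{\xi_P}\omega=0$ for every $P$.

Now fix a configuration. If $\xi_P$ vanishes there, then $P$ has the three
distinct roots $z_1$, $\bar z_1$, $z_{n+1}$, so $P=0$. Hence the vectors $\xi_P$
form a $3$-dimensional subspace of the tangent space, and $\omega$ descends to
an alternating form on the quotient by this subspace. The quotient has dimension
$2n+m-3$, while $\omega$ has degree $2n+m-2$. So $\omega=0$.
\end{proof}

\subsection{}\label{ssec2.3}
It remains to pass from traceless cochains to cyclic ones.

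\begin{lemma}
{\rm(i)} The Gerstenhaber bracket of two traceless cochains is traceless.

\noindent{\rm(ii)} If $\psi$ and $\dH\psi$ are both traceless, then $\psi$ is
cyclic.
\end{lemma}

\begin{proof}
(i) The function $[\psi,\chi](f_1,\dots,f_r)$ is a signed sum of terms of the
form $\psi(\dots,\chi(\dots),\dots)$ and $\chi(\dots,\psi(\dots),\dots)$. If some
$f_j$ has compact support, then in each term so does some argument of the outer
cochain. Thus each term has integral zero.

(ii) Integrate \eqref{hoch} for compactly supported $f_1,\dots,f_{m+1}$. The
left side and the $m$ middle terms contribute zero. The two remaining terms give
\eqref{cyc}.
\end{proof}

\begin{proof}[Proof of the Theorem of Section \ref{sec1}]
Let $\gamma_1,\dots,\gamma_n$ be divergence-free, and put
$\psi=\U_n(\gamma_1,\dots,\gamma_n)$. By Theorem~\ref{ssec2.2}, $\psi$ is
traceless. So is each term on the right side of \eqref{linf}: those of the first
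sum because $[\gamma_i,\gamma_j]$ is divergence-free, and those of the second by
(i). Hence $\dH\psi$ is traceless, and $\psi$ is cyclic by (ii).

The restriction of $\U$ to $[\Tp]_{\rm div}$ therefore takes values in
$[\Dp]_{\rm cycl}$. It satisfies \eqref{linf}, so it is an $L_\infty$-morphism.
\end{proof}

\begin{remark}
We have not used the fact that cyclic cochains are preserved by the bracket and
the differential. By (i), the cochains $\psi$ with $\psi$ and $\dH\psi$
traceless form a $dg$ Lie subalgebra of $\Dp$. By (ii) it consists of cyclic
cochains, and we have shown that $\U$ maps $[\Tp]_{\rm div}$ into it.
\end{remark}

\begin{remark}
The hypothesis $m\ge1$ in Theorem~\ref{ssec2.2} supplies the third root of $P$.
Some such hypothesis is needed: for a function $g$ one has $\U_1(g)=g$, and its
integral need not vanish.
\end{remark}

\section{Consequences}\label{sec3}

\subsection{}
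\begin{proof}[Proof of the Corollary]
By definition,
\[
f*g=fg+\sum_{n\ge1}\frac{\hbar^n}{n!}\,\U_n(\pi,\dots,\pi)(f,g).
\]
Each $\U_n(\pi,\dots,\pi)$ is traceless by Theorem~\ref{ssec2.2}, which gives the
first identity. Each is cyclic, and so is the product $fg$. Formula \eqref{cyc}
with $m=2$ gives the second identity.
\end{proof}

\subsection{}
Apart from \eqref{linf} and \eqref{formula}, the only property of $d\varphi$ that
we used is the Key-lemma. Consider the logarithmic propagator
\[
\frac1i\,d\log\frac{z-w}{\bar z-w}.
\]
Alekseev, Rossi, Torossian and Willwacher \cite{ARTW} proved that, with this form
in place of $d\varphi$, the integrals in \eqref{formula} converge and
\eqref{linf} holds. Its contraction with $\xi_P$ is
\[
\frac1i\Big(\big(p_1+p_2(z+w)\big)-\big(p_1+p_2(\bar z+w)\big)\Big)=2p_2\im z .
\]
So the Theorem and the Corollary hold for the logarithmic formality morphism as
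well, with the same proof.

\begin{remark}
In \cite[Section 3]{FS} the Theorem is combined with the formal geometry of
\cite[Section 7]{K} to treat an arbitrary manifold with a volume form. That
deduction does not depend on how the Theorem is proved, and we do not repeat it.
\end{remark}

\begin{thebibliography}{ARTW}

\bibitem[AMM]{AMM} D.~Arnal, D.~Manchon, M.~Masmoudi, \emph{Choix des signes
pour la formalit\'e de M.~Kontsevich}, Pacific J. Math. 203 (2002), 23--66.

\bibitem[ARTW]{ARTW} A.~Alekseev, C.~A.~Rossi, C.~Torossian, T.~Willwacher,
\emph{Logarithms and deformation quantization}, Invent. Math. 206 (2016), 1--28;
arXiv:1401.3200.

\bibitem[C]{C} I.~Calvo, \emph{Poisson sigma models on surfaces with boundary:
classical and quantum aspects}, arXiv:0708.2861.

\bibitem[CFS]{CFS} A.~Connes, M.~Flato, D.~Sternheimer, \emph{Closed star
products and cyclic cohomology}, Lett. Math. Phys. 24 (1992), 1--12.

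\bibitem[FS]{FS} G.~Felder, B.~Shoikhet, \emph{Deformation quantization with
traces}, Lett. Math. Phys. 53 (2000), 75--86; arXiv:math/0002057.

\bibitem[FW]{FW} G.~Felder, T.~Willwacher, \emph{On the (ir)rationality of
Kontsevich weights}, arXiv:0808.2762.

\bibitem[K]{K} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. 66 (2003), 157--216; arXiv:q-alg/9709040.

\bibitem[Ko]{Ko} J.-L.~Koszul, \emph{Crochet de Schouten--Nijenhuis et
cohomologie}, Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem[Sh]{Sh} B.~Shoikhet, \emph{On the cyclic formality conjecture},
arXiv:math/9903183.

\bibitem[WC]{WC} T.~Willwacher, D.~Calaque, \emph{Formality of cyclic cochains},
Adv. Math. 231 (2012), 624--650; arXiv:0806.4095 (section numbers refer to the
arXiv version).

\end{thebibliography}

\end{document}
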